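# The global Gallavotti–Cohen theorem for anharmonic networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jakšić, Pillet and Shirikyan proved that the entropy production of a thermally driven harmonic network satisfies a global large deviation principle with the Gallavotti–Cohen symmetry. We prove this for anharmonic networks, including pinned Fermi–Pasta–Ulam chains at arbitrary temperatures. We also prove a global large deviation principle and the extended fluctuation relation for the heat dissipated from any fixed initial state. Both results rest on a general theorem on likelihood ratios of stationary Markov processes. That theorem needs no ellipticity, no moment condition, and no information on the tails of the stationary density.

## 1. Introduction

Let $x=(p,q)\in\mathbb R^{2N}$ and $H=\frac12|p|^2+V(q)$. The coordinates in a non-empty set $\mathcal B$ are coupled to baths with temperatures $\vartheta_i>0$ and frictions $\gamma_i>0$:
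$$dq_i=p_i\,dt,\qquad dp_i=-\partial_iV\,dt+1_{i\in\mathcal B}\big(-\gamma_ip_i\,dt+\sqrt{2\gamma_i\vartheta_i}\,dw_i\big).\tag{1}$$
The heat received from bath $i$ is
$$\Phi_i(t)=\Big[\tfrac12p_i^2\Big]_0^t+\int_0^tp_i\,\partial_iV\,dr=\int_0^t\gamma_i(\vartheta_i-p_i^2)\,dr+\sqrt{2\gamma_i\vartheta_i}\int_0^tp_i\,dw_i,\tag{2}$$
and $\sum_{i\in\mathcal B}\Phi_i(t)=H(x_t)-H(x_0)$. The *dissipated entropy* is $\mathfrak S_t=-\sum_{i\in\mathcal B}\Phi_i(t)/\vartheta_i$.

Let $\theta(p,q)=(-p,q)$ and $(\Theta_tx)_r=\theta x_{t-r}$. If $\mu$ is the steady state, the *canonical entropy production* is $S_t=\log d\mathbb P_\mu/d(\mathbb P_\mu\circ\Theta_t)$, computed on the time interval $[0,t]$.

Throughout, "LDP" means a large deviation principle at speed $t$, with the lower bound for all open sets and the upper bound for all closed sets.

### 1.1. Previous results

* For quadratic $V$, under Kalman's controllability condition, Jakšić, Pillet and Shirikyan [JPS] proved the LDP for $S_t/t$, with $I(-s)=I(s)+s$ for all $s$. They also proved LDPs for perturbations by quadratic boundary terms, such as $\mathfrak S_t$. Their method is Gaussian.
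* For anharmonic chains, with slightly different baths, Rey-Bellet and Thomas [RT] obtained a *local* large deviation principle. Damak, Hammami and Pillet [DHP], who study the individual heat fluxes of harmonic networks, describe a complete picture in the anharmonic case as out of reach of available techniques.
* The strongest nonlinear result I know is due to Ge [Ge], following [BD, Ra]. For *uniformly elliptic* diffusions he proves the LDP, from stationary and fixed initial conditions, and analyticity of the limiting cumulant generating function. He assumes a Lyapunov condition $LW/W\to-\infty$ on the generator, and that $\mathbb Ee^{\lambda S_t}$ grows at most exponentially for some $\lambda>0$. This does not cover the degenerate system (1).
* Zamparo and Semeraro [ZS] treat Gauss–Markov chains in discrete time.

### 1.2. A general theorem

Let time run over $\mathbb Z$ or $\mathbb R$. Let $\mathbb P,\mathbb Q$ be the laws of two stationary Markov processes in a Polish space, with càdlàg paths in continuous time. Assume they are equivalent on each $\mathcal F_{r,t}=\sigma(x_u:r\le u\le t)$. Let $S_{r,t}$ be $\log d\mathbb P/d\mathbb Q$ on $\mathcal F_{r,t}$, let $S_t=S_{0,t}$, and let $\mu$ be the $\mathbb P$-law of $x_0$. We assume:

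**(A1)** The $\mathbb P$-law of $(x_0,x_n)$ tends to $\mu\otimes\mu$ in total variation, and $(x_n)_{n\in\mathbb Z}$ is ergodic under $\mathbb Q$.

**(A2)** For every $M$ there is $\delta>0$ such that $\mu(E)<\delta$ implies $\mathbb P(x_1,\dots,x_n\in E)=O(e^{-Mn})$.

Condition (A2) is a variant of Wu's hyper-exponential recurrence [Wu]. We call $\mathbb Q$ a *time reversal* of $\mathbb P$ if it is the law of (the càdlàg version of) $(\theta x_{-t})_t$ for a continuous involution $\theta$. In that case the second half of (A1) follows from the first.

**Theorem 1.** *Assume (A1) and (A2). There is a lower semicontinuous convex function $\Lambda:\mathbb R\to(-\infty,\infty]$, finite on $[-1,0]$, such that*
$$\lim_{t\to\infty}t^{-1}\log\mathbb Ee^{\lambda S_t}=\Lambda(\lambda)$$
*for all $\lambda$, except possibly the endpoints of $\{\Lambda<\infty\}$. Under $\mathbb P$, $S_t/t$ satisfies the LDP with rate function $I(s)=\sup_\lambda(\lambda s-\Lambda(\lambda))$. If $\mathbb Q$ is a time reversal of $\mathbb P$, then $\Lambda(\lambda)=\Lambda(-1-\lambda)$ and $I(-s)=I(s)+s$ for all $\lambda$ and $s$.*

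In Section 3 we use this to remove the exponential moment assumption from Ge's stationary LDP and to prove a conjecture of [ZS]. We also show that geometric ergodicity cannot replace (A2).

### 1.3. Networks

Write $L$ for the generator of (1) and $P_t$ for its semigroup. We assume:

**(N1)** $V\ge0$ is smooth and tends to infinity at infinity, and $e^{-\beta V}$ is integrable for some $\beta>0$.

**(N2)** The fields $\partial_{p_i}$, $i\in\mathcal B$, and their iterated brackets with each other and with the drift, span $\mathbb R^{2N}$ at every point.

**(N3)** For some $t_*>0$ and $0<c<1/\vartheta_{\max}$, the function $W=e^{cH}$ satisfies $P_{t_*}W/W\to0$ at infinity.

Rescaling time preserves the form of (1), so we take $t_*=1$.

These assumptions hold for all networks satisfying Conditions C1–C5 of Cuneo, Eckmann, Hairer and Rey-Bellet [CEHR, §4 and Theorem 5.1]. An example is the chain
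$$V(q)=\sum_{i\le N}U_i(q_i)+\sum_{i<N}V_i(q_{i+1}-q_i),\qquad\mathcal B=\{1,N\},$$
with $U_i(r)=r^2/2$ and $V_i(r)=r^2/2+r^4/4$, for any length and any temperatures. They also hold for every controllable harmonic network (Section 4). They imply that there is a unique steady state $\mu$. Put $\mathrm{ep}=\mathbb E_\mu\mathfrak S_1$.

**Theorem 2.** *Assume (N1)–(N3). There is $\lambda_c\ge\vartheta_{\min}/(\vartheta_{\max}-\vartheta_{\min})$, possibly infinite, such that the following hold.*

*(a) The limit $\Lambda(\lambda)=\lim t^{-1}\log\mathbb E_\mu e^{\lambda S_t}$ exists and is real analytic on $(-1-\lambda_c,\lambda_c)$, where $\Lambda(\lambda)=\Lambda(-1-\lambda)$. Outside the closure of this interval the limit is $+\infty$.*

*(b) Under $\mathbb P_\mu$, $S_t/t$ satisfies the LDP. The rate function $I$ is the Legendre transform of $\Lambda$. It is good, vanishes only at $\mathrm{ep}\ge0$, and satisfies*
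$$I(-s)=I(s)+s\qquad\text{for all }s\in\mathbb R.$$

*(c) For a chain with $\vartheta_1\ne\vartheta_N$ in which each $V_i'$ is a diffeomorphism of $\mathbb R$, $I$ is finite everywhere and $\mathrm{ep}>0$.*

In the notation of [JPS], $e(\alpha)=\Lambda(-\alpha)$ and $\kappa_c=\lambda_c+\frac12$.

**Theorem 3.** *Assume (N1)–(N3). Put $J(s)=I(s)$ for $s\ge-\mathrm{ep}$, and $J(s)=-s$ for $s\le-\mathrm{ep}$.*

*(a) For every compactly supported initial law, $\mathfrak S_t/t$ satisfies the LDP with the good rate function $J$. In particular,*
$$J(-s)-J(s)=\begin{cases}s,&0\le s\le\mathrm{ep},\\ s-I(s)<s,&s>\mathrm{ep}.\end{cases}$$

*(b) Let the initial law $\nu$ satisfy $\nu(W)<\infty$, as $\mu$ does. Then the lower bound with rate $J$ holds for all open sets, and the upper bound holds for closed subsets of $(-\infty,\mathrm{ep}]$. Moreover $\mathbb P_\nu(\mathfrak S_t\ge ts)$ decays exponentially for every $s>\mathrm{ep}$.*

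So in the steady state, too, the heat obeys the Gallavotti–Cohen relation on $[-\mathrm{ep},\mathrm{ep}]$ and violates it at every point outside.

We do not extend the following features of the harmonic case: the explicit formula for $\Lambda$, its steepness, convergence at the two endpoints, arbitrary quadratic boundary terms, and the exact steady-state rate of $\mathfrak S_t/t$ above $\mathrm{ep}$.

### 1.4. Method

Paths whose endpoints lie in a suitable set $K$ are treated by the subadditivity method of Ruelle and Lanford, used for fluctuation theorems in [CJPS]. The difficulty is to remove the constraint on the endpoints, since the boundary terms in $S_t$ are unbounded and unknown.

We never estimate them. Instead we use that $e^{-S_t}$ is a likelihood ratio. For $-1<\lambda<0$, the moment $\mathbb Ee^{\lambda S}$ increases when the time window *shrinks*. For $\lambda\notin[-1,0]$, it increases when the window *grows*. In either case the ends of the window can be moved to visits to $K$. A related combination of recurrence and Hölder's inequality, applied to Dirichlet eigenfunctions, appears in [Ge].

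## 2. Proof of Theorem 1

Write $\ell(x_r)=S_{r,r}$. Under both laws, past and future are conditionally independent given the present. Hence
$$S_{r,t}=S_{r,u}+S_{u,t}-\ell(x_u),\qquad r\le u\le t.\tag{3}$$
For each $T$, the family $(S_r)_{0\le r\le T}$ is tight under $\mathbb P$. Indeed, $\mathbb P(S_r<-R)\le e^{-R}$, $\mathbb Q(S_r>R)\le e^{-R}$, and $\mathbb P\ll\mathbb Q$ on $\mathcal F_{0,T}$.

### Step 1. Gluing

**Lemma 4.** *There is an increasing sequence $\mathcal K$ of relatively compact Borel sets, with $\frac34\le\mu(K)\to1$, such that each $K\in\mathcal K$ has the following property for some integer $\tau\ge1$ and some $C$.*

*Let $[a_i,b_i]$, $1\le i\le k$, be time intervals, possibly points, with $a_{i+1}=b_i+\tau$. Let $F_i\ge0$ be $\mathcal F_{a_i,b_i}$-measurable and vanish unless $x_{a_i},x_{b_i}\in K$. Then*
$$\mathbb E\Big[\prod_iF_i\,;\ \Big|S_{a_1,b_k}-\sum_iS_{a_i,b_i}\Big|\le kC\Big]\ge2^{-k}\prod_i\mathbb EF_i.\tag{4}$$

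*Proof.* Fix $\eta>0$. Let $G_0$ be the event that $|S_n|$, $|\ell(x_0)|$ and $|\ell(x_n)|$ are all at most $C_0$. By (A1) we can choose $n$, and then $C_0$, so that
$$\mathbb P(x_0\in dx,\ x_n\in dy,\ G_0)\ge f(x,y)\,\mu(dx)\mu(dy),$$
where $0\le f\le1$ and $\iint f\,d\mu\,d\mu\ge1-\eta$. Let $K$ be the set of $x$ for which both $\int f(x,z)\mu(dz)$ and $\int f(z,x)\mu(dz)$ are at least $\frac34$. Then $\mu(K^c)\le8\eta$. Since $ab\ge a+b-1$ on $[0,1]^2$,
$$\int f(x,z)f(z,y)\,\mu(dz)\ge\tfrac12\qquad(x,y\in K).$$

Let $\tau=2n$, and let $G$ be the intersection of $G_0$ with its shift by $n$. The Markov property at time $n$ gives
$$\mathbb E[u(x_0)v(x_\tau);G]\ge\tfrac12\mu(u)\mu(v)$$
for all $u,v\ge0$ vanishing off $K$. Insert a shifted copy of $G$ in each gap $[b_i,a_{i+1}]$. By (3), each gap changes the sum of the $S_{a_i,b_i}$ by at most $5C_0$. The Markov property and induction give (4) with $C=5C_0$.

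The property passes to subsets of $K$. So there are relatively compact sets $K^{(i)}$ with this property and $\mu(K^{(i)})\ge1-2^{-i-2}$. Take the sequence $\bigcap_{i\ge j}K^{(i)}$, $j\ge1$. ∎

### Step 2. Paths with both ends in $K$

Fix $K\in\mathcal K$ and define
$$m_t(A)=\mathbb P(S_t\in A,\ x_0\in K,\ x_t\in K),$$
$$h_K(s)=\lim_{\varepsilon\downarrow0}\limsup_{t\to\infty}\tfrac1t\log m_t\big((ts-t\varepsilon,ts+t\varepsilon)\big).$$
Let $s=\omega_1s_1+\omega_2s_2$, with $\omega_i>0$ and $\omega_1+\omega_2=1$. We claim that for every $\varepsilon>0$,
$$\liminf_{t\to\infty}\tfrac1t\log m_t\big((ts-t\varepsilon,ts+t\varepsilon)\big)\ge\omega_1h_K(s_1)+\omega_2h_K(s_2).\tag{5}$$

We may assume that the right side is finite. Given $\eta>0$, there are arbitrarily large $t_i$ with
$$m_{t_i}\big((t_is_i-t_i\eta,t_is_i+t_i\eta)\big)\ge e^{t_i(h_K(s_i)-\eta)}.$$
Put $k_i=\lfloor\omega_it/(t_i+\tau)\rfloor$ and $r=t-\sum_ik_i(t_i+\tau)$. Then $r$ stays bounded as $t\to\infty$. Since $m_r(\mathbb R)\ge\frac12$, tightness gives an $R$, independent of $t$, with $m_r([-R,R])\ge\frac14$.

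Apply (4) to the indicators of these events, with $k_1$ blocks of length $t_1$, $k_2$ blocks of length $t_2$, and one block of length $r$. If $\eta$ is small and the $t_i$ are large, the resulting event implies $|S_t-ts|<t\varepsilon$ for large $t$. The left side of (5) is therefore at least
$$\sum_i\omega_i\,\frac{t_i(h_K(s_i)-\eta)-\log2}{t_i+\tau}.$$
Letting $t_i\to\infty$ and $\eta\to0$ proves (5). In particular $h_K$ is concave.

Put $\Lambda_K(\lambda)=\sup_s(\lambda s+h_K(s))$. We next show that for all $t\ge0$,
$$\int e^{\lambda u}m_t(du)\le2e^{C|\lambda|}e^{(t+\tau)\Lambda_K(\lambda)}.\tag{6}$$
Let $Z=\int_{[-R,R]}e^{\lambda u}m_t(du)$ and $T_k=kt+(k-1)\tau$. By (4),
$$\int_{|u|\le k(R+C)}e^{\lambda u}m_{T_k}(du)\ge\big(\tfrac12e^{-C|\lambda|}Z\big)^k.$$
On the left, $u/T_k$ stays in a fixed compact interval. A finite covering of that interval and the definition of $h_K$ bound the upper exponential growth rate of the left side, per unit of $T_k$, by $\Lambda_K(\lambda)$. Letting $k\to\infty$ and then $R\to\infty$ gives (6).

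By (5) with $s_1=s_2$, and by (6),
$$\Lambda_K(\lambda)=\lim_{t\to\infty}\tfrac1t\log\mathbb E[e^{\lambda S_t};\,x_0,x_t\in K]>-\infty.\tag{7}$$
In particular $\Lambda_K(0)=0$.

### Step 3. Lower bounds

The increasing limit $h=\sup_Kh_K\le0$ is concave. Define
$$\Lambda(\lambda)=\sup_K\Lambda_K(\lambda)=\sup_s(\lambda s+h(s)).$$
This function is convex and lower semicontinuous, and $\Lambda(0)=0$. Its Legendre transform $I$ is the lower semicontinuous envelope of $-h$. Thus $\inf_OI=\inf_O(-h)$ for open $O$, and (5) gives the large deviation lower bound.

It also gives $\liminf t^{-1}\log\mathbb Ee^{\lambda S_t}\ge\Lambda(\lambda)$ for all $\lambda$. Since $\mathbb Ee^{-S_t}=1$, it follows that $\Lambda\le0$ on $[-1,0]$.

### Step 4. Shrinking the window

Let $\lambda=-\alpha\in(-1,0)$, $\varepsilon\in(0,\frac12)$ and $M>0$. Choose $K\in\mathcal K$ so that (A2) applies to $K^c$. Let $B$ be the event that $K$ is avoided at all integer times in $[0,\varepsilon t]$, or at all integer times in $[t-\varepsilon t,t]$. By Hölder's inequality,
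$$\mathbb E[e^{-\alpha S_t};B]\le\mathbb P(B)^{1-\alpha}=O(e^{-(1-\alpha)M\varepsilon t}).$$

For $0\le i\le j\le t$ we have $\mathbb E[e^{-S_t}\mid\mathcal F_{i,j}]=e^{-S_{i,j}}$. Since $u\mapsto u^\alpha$ is concave,
$$\mathbb E[e^{-\alpha S_t};\,x_i,x_j\in K]\le\int e^{\lambda u}m_{j-i}(du).$$
Sum over the integers $i\le\varepsilon t$ and $j\ge t-\varepsilon t$, and use (6) and $\Lambda_K(\lambda)\le\Lambda(\lambda)\le0$. This gives
$$\limsup\tfrac1t\log\mathbb Ee^{\lambda S_t}\le\max\{-(1-\alpha)M\varepsilon,\ (1-2\varepsilon)\Lambda(\lambda)\}.$$
Letting $M\to\infty$ and then $\varepsilon\to0$ gives the bound $\Lambda(\lambda)$.

### Step 5. Enlarging the window

Let $\lambda\notin[-1,0]$ lie in the interior $\mathcal D$ of $\{\Lambda<\infty\}$. Choose $\kappa>1$ with $\kappa\lambda\in\mathcal D$. Then choose $M>0$ with $M(\kappa-1)/2>\Lambda(\kappa\lambda)$, and $K$ as in Step 4.

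Put $n=\lceil t\rceil$. For $j,k\ge0$, let $B_{jk}\in\mathcal F_{-j,n+k}$ be the event that $-j$ is the last integer time $\le0$, and $n+k$ the first integer time $\ge n$, at which the path is in $K$. By ergodicity these events form a partition, almost surely under both $\mathbb P$ and $\mathbb Q$. By (A2),
$$\mathbb P(B_{jk})\le C'e^{-M\max(j,k)}\le C'e^{-M(j+k)/2}.$$

Define $S^*=S_{-j,n+k}$ on $B_{jk}$. For $A\in\mathcal F_{0,t}$,
$$\mathbb E[e^{-S^*};A]=\sum_{j,k}\mathbb Q(A\cap B_{jk})=\mathbb Q(A).$$
Hence $\mathbb E[e^{-S^*}\mid\mathcal F_{0,t}]=e^{-S_t}$. The function $u\mapsto u^{-\lambda}$ is convex. Jensen's inequality, Hölder's inequality and (6) give
$$\mathbb Ee^{\lambda S_t}\le\mathbb Ee^{\lambda S^*}\le\sum_{j,k}\Big(\int e^{\kappa\lambda u}m_{n+j+k}(du)\Big)^{1/\kappa}\mathbb P(B_{jk})^{1-1/\kappa}\le C''e^{n\Lambda(\kappa\lambda)/\kappa}.$$
The series converges by the choice of $M$. Letting $t\to\infty$ and then $\kappa\downarrow1$ gives $\limsup t^{-1}\log\mathbb Ee^{\lambda S_t}\le\Lambda(\lambda)$.

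If $0$ or $-1$ lies in $\mathcal D$, it is covered by convexity and continuity. Together with Step 3, this proves the asserted convergence.

### Step 6. Upper bound and symmetry

Let $F$ be closed and $0<m<\inf_FI$. Since $\inf I=-\Lambda(0)=0$, there is $s_0$ with $I(s_0)\le m$, and $s_0\notin F$.

If $F$ meets $(s_0,\infty)$, let $b$ be its least point there. The supremum defining $I$ may be taken over $\mathcal D$. So some $\lambda\in\mathcal D$ satisfies
$$\lambda b-\Lambda(\lambda)>m\ge\lambda s_0-\Lambda(\lambda).$$
Then $\lambda>0$, and Chebyshev's inequality gives $\mathbb P(S_t\ge tb)\le e^{-tm}$ for large $t$. The part of $F$ to the left of $s_0$ is treated in the same way. This proves the upper bound.

For a time reversal, the $\mathbb Q$-law of $S_t$ is the $\mathbb P$-law of $-S_t$. Hence
$$\mathbb Ee^{\lambda S_t}=\mathbb E_{\mathbb Q}e^{(1+\lambda)S_t}=\mathbb Ee^{-(1+\lambda)S_t}.$$
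Thus $\Lambda(\lambda)=\Lambda(-1-\lambda)$ outside a finite set, and then everywhere by convexity and lower semicontinuity. The symmetry of $I$ follows. ∎

## 3. The recurrence hypothesis

**Lemma 5.** *Let the state space be $\mathbb R^d$. Suppose that $x\mapsto P_1(x,\cdot)$ is continuous in total variation and that $P_1(x,\cdot)\ll\mu$ for all $x$. Suppose that, for some $W\ge1$, the function $P_1W$ is locally bounded and $P_1W/W\to0$ at infinity. Then $\mu(W)<\infty$ and (A2) holds.*

*Proof.* We have $P_1W\le W/2+b$ for some $b$. Hence $\mu(W\wedge R)\le\mu((2^{-n}W+2b)\wedge R)$ for all $n$ and $R$, and so $\mu(W)\le2b$.

Fix $M$. By Cauchy–Schwarz,
$$P_1(1_E\sqrt W)(x)^2\le P_1(x,E)\,P_1W(x).$$
Outside a compact set $D$, the right side is at most $e^{-2M}W(x)$. The family $\{P_1(x,\cdot):x\in D\}$ is compact in total variation, hence uniformly absolutely continuous with respect to $\mu$. So the same bound holds on $D$ if $\mu(E)$ is small. Iterating gives $\mathbb P(x_1,\dots,x_n\in E)\le e^{-Mn}\mu(\sqrt W)$. ∎

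**Elliptic diffusions.** Under Assumptions 2.1 and 2.2 of [Ge], the transition densities are continuous and positive. There is also a proper function $W\ge1$ such that $LW\le-MW+b_M$ for every $M$. Doob's theorem gives (A1), and Lemma 5 gives (A2). If the mean entropy production is finite, $\mathbb P$ and its time reversal are equivalent on finite intervals [Ge, Lemma 2.5].

So the stationary LDP and its symmetry hold without an exponential moment assumption. That assumption can fail in this class [Ge, Example 7.5], and then the rate function is not good.

**Gauss–Markov chains.** Let $x_{n+1}=Ax_n+g_n$ be stationary, where the $g_n$ are independent standard Gaussian vectors and $A$ has spectral radius less than one. Let $\mathbb Q$ be the time reversal with $\theta=\mathrm{id}$, and put
$$F_\lambda(\omega)=(1-A^{\top}e^{i\omega})(1-Ae^{-i\omega})+2i\lambda(A-A^\top)\sin\omega.$$
Let $\mathcal O$ be the open interval of those $\lambda$ for which $F_\lambda(\omega)>0$ for all $\omega$. By [ZS], the limiting cumulant generating function is finite on an interval $(\lambda_-,\lambda_+)\subset\mathcal O$ and infinite outside its closure. It is conjectured in [ZS, §1.2] that $(\lambda_-,\lambda_+)=\mathcal O$. We prove this.

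Condition (A1) is clear. Lemma 5 applies with $W=e^{\|x\|}$, for a norm in which $A$ is a strict contraction. The density of $(x_0,\dots,x_n)$, multiplied by $e^{\lambda S_n}$, is proportional to the exponential of $-\frac12$ times a nearest-neighbour quadratic form. The restriction of this form to $x_1,\dots,x_{n-1}$ is block Toeplitz with symbol $F_\lambda$.

If $F_\lambda\ge a>0$, Gaussian integration with bounded $x_0,x_n$ and (7) give $\Lambda_K(\lambda)\le-\frac d2\log a$ for every $K$. By Theorem 1 the limit is finite on $\mathcal O$. Hence $\mathcal O\subset[\lambda_-,\lambda_+]$, as required.

**Geometric ergodicity is not enough.** Take the states $o$ and $(k,j,\pm)$, with $k\ge5$ and $1\le j\le k!$. From $o$, jump to $(k,1,+)$ with probability $e^{-k!}$ and to $(k,1,-)$ with probability $e^{-2\,k!}$, and otherwise stay at $o$. In a loop, increase $j$ by one at each step, and return to $o$ after $j=k!$. The chain is aperiodic and its return time to $o$ has an exponential moment, so it is geometrically ergodic.

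Let $\theta o=o$ and $\theta(k,j,\pm)=(k,k!+1-j,\mp)$. Then $S_n$ is the sum of $\pm k!$ over the loop traversals that meet $[0,n]$.

For $n=k!/10$ we have $\mathbb P(S_n=10n)\ge\mu(o)e^{-10n}$, so an LDP would force $I(10)\le10$. For $n=k!$, the loops of index at most $k$ contribute at most $4n$ in absolute value, and the others contribute a multiple of $(k+1)n$. So $\mathbb P(9<S_n/n<11)=0$ for $k\ge15$. No LDP holds.

## 4. Entropy production of networks

Assume (N1)–(N3). We use the following facts from [CEHR, §3]. Solutions of (1) are global and have continuous transition densities. There is a unique invariant law $\mu$, and it has a smooth density $\rho$. For some $C,\delta>0$,
$$|P_tf(x)-\mu(f)|\le Ce^{-\delta t}W(x)\qquad\text{whenever }|f|\le W.\tag{8}$$

For harmonic networks, (N2) is Kalman's condition. To check (N3), use coordinates in which $H=|x|^2/2$ and the drift is $Ax$. The covariance $\mathsf M$ of $x_1$ satisfies $0<\mathsf M\le\vartheta_{\max}(1-e^Ae^{A^*})$ by [JPS, Lemma 5.1]. Hence $1-c\mathsf M>e^Ae^{A^*}$, that is, $e^{A^*}(1-c\mathsf M)^{-1}e^A<1$. Now (N3) follows from
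$$P_1W(x)=\text{const}\cdot\exp\big(\tfrac c2\,x\cdot e^{A^*}(1-c\mathsf M)^{-1}e^Ax\big).$$

### 4.1. An exponential bound

Let $\Gamma=\sum_{i\in\mathcal B}\gamma_i$. By (2), $\exp\sum\xi_i\Phi_i(t)$ is a stochastic exponential multiplied by
$$\exp\sum_i\gamma_i\xi_i\Big(\vartheta_it-(1-\xi_i\vartheta_i)\int_0^tp_i^2\,dr\Big).$$
So $\exp(\sum\xi_i\Phi_i(t)-\Gamma t)$ is a supermartingale if $0\le\xi_i\vartheta_i\le1$ for all $i$. Taking $\xi_i=b-\lambda/\vartheta_i$, we get
$$\mathbb E_xe^{\lambda\mathfrak S_t+bH(x_t)}\le e^{\Gamma t+bH(x)}\qquad\text{if }\lambda\le b\vartheta_i\le1+\lambda\text{ for all }i\in\mathcal B.\tag{9}$$
In particular $e^{-\mathfrak S_t-\Gamma t}$ is a supermartingale. The relevance of this quantity to the tail of the heat was pointed out in [RTM].

### 4.2. Time reversal

Let $\mathbb L=\int\mathbb P_x\,dx$ be the path measure started from Lebesgue measure. The following identity and its derivation are essentially those of [MNV].

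**Lemma 6.** *For every $\mathcal F_{0,t}$-measurable $F\ge0$,*
$$\mathbb L[F\circ\Theta_t]=\mathbb L[Fe^{-\mathfrak S_t}].\tag{10}$$
*Moreover $\rho>0$ everywhere, and*
$$S_t=\mathfrak S_t+\log\rho(x_0)-\log\rho(\theta x_t).\tag{11}$$

*Proof.* Keep the noise in (1), but change the frictions to $\beta\gamma_i\vartheta_i$. All baths then have temperature $1/\beta$. Let $\mathbb G$ be the law of this process started from the Gibbs measure. It is stationary and, by detailed balance, $\Theta_t$-invariant.

Neither process explodes, so Girsanov's formula applies. With (2), it gives
$$\frac{d\mathbb L}{d\mathbb G}=C_t\exp\Big(\beta H(x_0)-\tfrac12\sum_i(\vartheta_i^{-1}-\beta)\Phi_i(t)+\sum_ic_i\int_0^tp_i^2\,dr\Big)$$
for some constants $C_t,c_i$. The first two terms in the exponent add up to $\frac12\mathfrak S_t+\frac\beta2(H(x_0)+H(x_t))$. So $e^{-\mathfrak S_t/2}\mathbb L$ is $\Theta_t$-invariant. By (2), $\mathfrak S_t\circ\Theta_t=-\mathfrak S_t$, and (10) follows.

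Let $A=\{\rho>0\}$. Invariance of $\mu$ gives $\mathbb L[x_0\in A,\,x_n\notin A]=0$, and the same then holds for $\mathbb G$. Since $\mathbb G$ is stationary, also $\mathbb G(x_0\notin A,\,x_n\in A)=0$. Thus, for almost every $x\notin A$, we have $P_n(x,A)=0$ for all $n$. But $P_n(x,A)\to1$ by (8). So $A^c$ is Lebesgue-null.

Let $\hat L$ be the generator obtained from $L$ by reversing the sign of the drift. Its diffusion $y_t$ does not explode, because $\hat LH\le C(1+H)$, and it has densities by (N2). Stationarity of $\rho$ reads $\hat L\rho=-\Gamma\rho$, so $\rho(y_t)$ is a non-negative supermartingale. If $\rho(y_0)=0$, then $y_1\in A^c$ almost surely, which is impossible. Hence $\rho>0$.

Finally, (11) follows from (10) and $\mathbb P_\mu=\rho(x_0)\mathbb L$. ∎

### 4.3. Proof of Theorem 2(a) and (b), except analyticity

Lemma 6 gives the equivalence of $\mathbb P_\mu$ and its time reversal on finite intervals. Estimate (8) gives (A1). Scheffé's lemma and Lemma 5 give (A2). So Theorem 1 applies, and we put $\lambda_c=\sup\{\lambda:\Lambda(\lambda)<\infty\}$.

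By (11), $S_t-\mathfrak S_t$ is bounded when $x_0$ and $x_t$ lie in a bounded set. For $0\le\lambda\le\vartheta_{\min}/(\vartheta_{\max}-\vartheta_{\min})$, estimate (9) applies with $b=\lambda/\vartheta_{\min}$. By (7), $\Lambda(\lambda)\le\Gamma$. This proves the bound on $\lambda_c$. In particular $\Lambda$ is finite near $0$, so $I$ is good.

As in [RT], consider the operators $T_\lambda f(x)=\mathbb E_x[e^{\lambda\mathfrak S_1}f(x_1)]$ on the space of measurable functions with norm $\sup|f|/W$. Since $0<c\vartheta_i<1$, estimate (9) holds with $b=c$ for small $\lambda$ of either sign. Expanding the exponential shows that $T_\lambda$ is analytic near $0$.

By (8), $1$ is a simple dominant isolated eigenvalue of $T_0$. So the logarithm $\phi(\lambda)$ of the spectral radius of $T_\lambda$ is differentiable near $0$, and $\phi(0)=0$. For small real $\lambda$, (9) gives
$$\mathbb E_xe^{\lambda\mathfrak S_t}\le e^\Gamma T_\lambda^{\lfloor t\rfloor}W(x)\le e^{t\phi(\lambda)+o(t)}W(x),\tag{12}$$
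uniformly in $x$. Thus $\mathfrak S_t/t\to\phi'(0)$ in $\mathbb P_\mu$-probability, and $\phi'(0)=\mathrm{ep}$ by the ergodic theorem.

By (7) and (12), $\Lambda\le\phi$ near $0$, with equality at $0$. As $\Lambda$ is convex, it is differentiable at $0$ with $\Lambda'(0)=\mathrm{ep}$. So $I$ vanishes exactly at $\mathrm{ep}$, and $\mathrm{ep}=I(-\mathrm{ep})\ge0$. ∎

## 5. The heat: proof of Theorem 3

By symmetry, $\Lambda(-1)=0$ and $\Lambda'(-1)=-\mathrm{ep}$. Hence
$$J(s)=\sup_{-1<\lambda<\lambda_c}(\lambda s-\Lambda(\lambda)).$$
By (N3) and (9), for each $M\ge1$ there are a compact set $D_M$ and a constant $b_M$ with $P_1W\le e^{-M}W+b_M1_{D_M}$. Iteration gives
$$\mathbb P_x(x_0,\dots,x_{n-1}\notin D_M)\le e^{-Mn}W(x),\qquad P_nW\le e^{-Mn}W+2b_M.\tag{13}$$

### 5.1. Upper bounds

**Lemma 7.** *For $-1<\lambda<\lambda_c$ and every compact set $D$,*
$$\limsup_{t\to\infty}\tfrac1t\log\sup_{x\in D}\mathbb E_xe^{\lambda\mathfrak S_t}\le\Lambda(\lambda).\tag{14}$$

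*Proof.* Let $B\supset D$ be an open ball. We first show that
$$\limsup_{t\to\infty}\tfrac1t\log\mathbb E_\mu[e^{\lambda\mathfrak S_t};x_0\in B]\le\Lambda(\lambda).\tag{15}$$
With the extra constraint $x_t\in D_M$, this follows from Theorem 1 and (11). We now remove that constraint.

Let $\lambda=-\alpha\in(-1,0)$. Split according to whether $D_M$ is visited at an integer time $j\in[t-\varepsilon t,t]$. By (9) with $b=0$, Hölder's inequality and (13), the expectation in (15) is at most
$$e^{\Gamma\varepsilon t}\sum_j\mathbb E_\mu[e^{\lambda\mathfrak S_j};x_0\in B,x_j\in D_M]+O\big(e^{\alpha\Gamma t-(1-\alpha)M\varepsilon t}\big).$$
Letting $t\to\infty$, $M\to\infty$ and $\varepsilon\to0$, in this order, gives (15).

Let $0<\lambda<\kappa\lambda<\lambda_c$. Let $\sigma$ be the first integer time $\ge n=\lceil t\rceil$ at which the path is in $D_M$. Apply optional stopping to $e^{-\mathfrak S_r-\Gamma r}$, and Jensen's inequality to the decreasing convex function $u^{-\lambda}$. This gives
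$$e^{\lambda\mathfrak S_t}\le\mathbb E_\mu\big[e^{\lambda\mathfrak S_\sigma+\lambda\Gamma(\sigma-t)}\mid\mathcal F_{0,t}\big].$$
By Hölder's inequality and (13), the expectation in (15) is then at most
$$\sum_{k\ge0}e^{\lambda\Gamma(k+1)}\,\mathbb E_\mu[e^{\kappa\lambda\mathfrak S_{n+k}};x_0\in B,x_{n+k}\in D_M]^{1/\kappa}\big(e^{-Mk}\mu(W)\big)^{1-1/\kappa}.$$
For large $M$, this sum is at most $e^{t\Lambda(\kappa\lambda)/\kappa+o(t)}$. Letting $\kappa\downarrow1$ gives (15). The case $\lambda=0$ is trivial.

It remains to pass from averages to points. By (2), $\mathfrak S_t=f(x_0)-f(x_t)+\int_0^tg(x_r)dr$ with $f,g$ smooth. The function
$$v(t,x)=e^{-\lambda f(x)}\,\mathbb E_xe^{\lambda\mathfrak S_t}=\mathbb E_x\big[e^{\lambda\int_0^tg(x_r)dr}e^{-\lambda f(x_t)}\big]$$
is lower semicontinuous by Fatou's lemma.

On any open set where it is integrable, $v$ solves $\partial_tv=(L+\lambda g)v$ in distributions. Indeed, if the drift, the potential and the terminal function are in $C_c^\infty$, this is the classical Feynman–Kac formula. Non-explosion and bounded convergence extend it to our drift and to potentials bounded above. Monotone convergence gives the general case.

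By (N2) and Hörmander's theorem, every $L^1$ solution on $(-1,1)\times B$ has a smooth version. These solutions form a closed subspace of $L^1$. By the closed graph theorem, the supremum of the smooth version on $\{0\}\times D$ is at most a constant times the $L^1$ norm.

A lower semicontinuous function is everywhere at most its continuous version. Translating in time and using $\inf_B\rho>0$, we obtain
$$\sup_{x\in D}\mathbb E_xe^{\lambda\mathfrak S_t}\le C\int_{t-1}^{t+1}\mathbb E_\mu[e^{\lambda\mathfrak S_r};x_0\in B]\,dr,$$
with $C$ independent of $t$. Now (15) gives (14). ∎

The upper bound in Theorem 3(a) follows from (14), exactly as in Step 6.

For (b), let $\lambda=-\alpha\in(-1,0)$. Split according to the first integer time $i\le\varepsilon t$ at which $D_M$ is visited. By (9) and (13),
$$\mathbb E_\nu e^{\lambda\mathfrak S_t}\le\sum_{i\le\varepsilon t}e^{\Gamma i}\sup_{x\in D_M}\mathbb E_xe^{\lambda\mathfrak S_{t-i}}+e^{\alpha\Gamma t}\big(e^{-M\varepsilon t}\nu(W)\big)^{1-\alpha}.$$
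As before, the growth rate of the left side is at most $\Lambda(\lambda)$. This gives the upper bound on $(-\infty,\mathrm{ep}]$, where only $\lambda\le0$ is needed. The exponential decay for $s>\mathrm{ep}$ follows from (12).

### 5.2. Lower bounds

Let $\nu$ be any initial law. For large $R$, the measure $\mathbb P_\nu(x_1\in dy,\,|\mathfrak S_1|\le R)$ is non-zero and absolutely continuous. So it dominates a positive multiple of Lebesgue measure on some bounded set $E$ with $|E|>0$. It therefore suffices to prove, for open $O$, that
$$\liminf_{t\to\infty}\tfrac1t\log\mathbb L[x_0\in E,\ \mathfrak S_t/t\in O]\ge-\inf_OJ.\tag{16}$$

Take $K\in\mathcal K$ with $\mu(E\cap K)>0$. Apply (4) to the blocks $[0,0]$ and $[\tau,t]$, with $F_1=1_{E\cap K}(x_0)$. By (5) and (11), the left side of (16) is at least $\sup_Oh_K$. Letting $K$ increase, it is at least $-\inf_OI$.

It remains to treat a point $s=-u\in O$ with $u>\mathrm{ep}$. Let
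$$F_t=\{x_t\in\theta E,\ |\mathfrak S_t-tu|<\varepsilon t\}.$$
By (10),
$$\mathbb L[x_0\in E,\ |\mathfrak S_t-ts|<\varepsilon t]\ge e^{-t(u+\varepsilon)}\,\mathbb L[F_t].$$
Since $J(s)=u$, it is enough to show that for every $\varepsilon>0$,
$$\liminf_{t\to\infty}t^{-1}\log\mathbb L[F_t]\ge0.\tag{17}$$
We let the system relax from a very high energy, and start the clock when the right amount of entropy remains to be released. Write $\mathfrak S_{r,r'}=\mathfrak S_{r'}-\mathfrak S_r$.

*Relaxation.* Let $a=\vartheta_{\max}(u+1)$. For large $t$, the shell $\{at\le H\le2at\}$ contains a set of Lebesgue measure one. Let $\mathbb P^t$ be the law of the process started uniformly on this set. Fix a small $\eta\in(0,\frac12)$ and put $n=\lceil\eta t\rceil$.

Apply (13) with $M\eta\ge2ac$. It gives $\mathbb E^tW(x_n)\le1+2b_M$. So there is a compact set $D$, independent of $t$, with $\mathbb P^t(x_n\in D)\ge\frac34$.

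The energy balance from (2) gives $\mathbb E^t\int_0^n\sum_{i\in\mathcal B}\gamma_ip_i^2\,dr=O(t)$. By Doob's inequality, with probability tending to one, the martingales $\int_0^rp_i\,dw_i$ are all bounded by $t^{2/3}$ on $[0,n]$. For large $t$, both events hold with probability at least $\frac12$.

*Choice of the starting time.* On the intersection of these two events, consider
$$\psi(r)=\int_r^n\sum_{i\in\mathcal B}\frac{\gamma_i}{\vartheta_i}\,p_i^2\,dr'.$$
By (2) and the energy balance, for large $t$:

* $|\mathfrak S_{r,n}-\psi(r)|\le\Gamma n+O(t^{2/3})$ for $0\le r\le n$;
* $H=O(t)$ on $[0,n]$, so $|\psi'|=O(t)$;
* $\psi(n)=0$, and $\psi(0)\ge\big(H(x_0)-H(x_n)-O(t^{2/3})\big)/\vartheta_{\max}\ge ut$.

By the intermediate value theorem, some $r\in t^{-1}\mathbb Z\cap[0,n]$ satisfies $\psi(r)=t(u-\mathrm{ep})+O(1)$. There are at most $t^2$ such grid points. So for some deterministic $r=r_t\in[0,n]$,
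$$\mathbb P^t\big(x_n\in D,\ |\mathfrak S_{r,n}-t(u-\mathrm{ep})|\le2\Gamma\eta t\big)\ge\frac1{2t^2}.$$

*The remaining time.* Put $t'=t-(n-r)\in[t-n,t]$. By (8) and (12), uniformly in $x\in D$,
$$\mathbb P_x\big(x_{t'}\in\theta E,\ |\mathfrak S_{t'}-t'\,\mathrm{ep}|\le\eta t\big)\to\mu(\theta E)>0.$$
Take $\eta$ so small that $(2\Gamma+1+\mathrm{ep})\eta<\varepsilon$. By the Markov property at time $n$, the shifted path $x_{r+\cdot}$ lies in $F_t$ with $\mathbb P^t$-probability at least $c_0t^{-2}$, for some $c_0>0$.

Finally, by (10) and (9), for every Borel set $A$,
$$\mathbb P^t(x_r\in A)\le\mathbb L[x_r\in A]=\mathbb L[e^{-\mathfrak S_r};x_0\in\theta A]\le e^{\Gamma r}|A|.$$
The Markov property at time $r$ now gives $\mathbb L[F_t]\ge c_0t^{-2}e^{-\Gamma n}$. Letting $t\to\infty$ and then $\eta\to0$ proves (17), and hence Theorem 3. ∎

## 6. Completion of the proof of Theorem 2

### 6.1. Analyticity

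By symmetry, it suffices to work near a point $\lambda_1\in(-1,\lambda_c)$. Choose $\kappa>1$ with $\kappa\lambda_1\in(-1,\lambda_c)$, and let $\kappa'$ be the conjugate exponent. For a fixed $R>\Lambda(\kappa\lambda_1)$, put
$$\Psi_0(x)=\sum_{n\ge0}e^{-Rn}\,\mathbb E_xe^{\kappa\lambda_1\mathfrak S_n},\qquad\Psi=\Psi_0^{1/\kappa}W^{1/\kappa'}\ge1.$$
These functions are locally bounded. The tail of the series is controlled by (14). The earlier terms are controlled by (9) if $\lambda_1\le0$. If $\lambda_1>0$, they are controlled by later terms, since $\mathbb E_xe^{\kappa\lambda_1(\mathfrak S_t+\Gamma t)}$ is non-decreasing in $t$ by Jensen's inequality.

We have $T_{\kappa\lambda_1}\Psi_0\le e^R\Psi_0$. For real $\lambda$ near $\lambda_1$ and any event $G$, Hölder's inequality, Cauchy–Schwarz and (9) give
$$\begin{aligned}\mathbb E_x[e^{\lambda\mathfrak S_1}\Psi(x_1);G]&\le(e^R\Psi_0(x))^{1/\kappa}\,\mathbb E_x[e^{\kappa'(\lambda-\lambda_1)\mathfrak S_1}W(x_1);G]^{1/\kappa'}\\&\le C\Psi(x)\Big(\frac{\mathbb E_x[W(x_1);G]}{W(x)}\Big)^{1/(2\kappa')}.\end{aligned}\tag{18}$$

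Let $\mathcal T_\lambda$ map $\varphi\in L^1(\Psi\,dx)$ to the density of the measure $\int\varphi(x)\,\mathbb E_x[e^{\lambda\mathfrak S_1};x_1\in\cdot\,]\,dx$. By (18), this is an analytic family of bounded operators near $\lambda_1$.

Let $G_n=\{\max_{r\le1}|x_r|>n\}$. Then $\sup_x\mathbb E_x[W(x_1);G_n]/W(x)\to0$. For large $x$ this follows from (N3). On compact sets it follows from the maximal inequality for the supermartingale $e^{-\Gamma t}W(x_t)$, and from (9) with $\lambda=0$ and $b$ slightly larger than $c$.

So, for real $\lambda$, the operator $\mathcal T_\lambda$ is the norm limit of the operators $\mathcal T_{\lambda,n}$ in which the paths in $G_n$ are discarded. These have bounded kernels with bounded support. They map $L^1$ to $L^2$ and are Hilbert–Schmidt on $L^2$, so their cubes are compact. Hence $\mathcal T_\lambda^3$ is compact.

By (14), each $\mathcal T_{\lambda,n}$ has spectral radius at most $e^{\Lambda(\lambda)}$. The spectral radius is continuous on compact operators, so the same bound holds for $\mathcal T_\lambda$. Conversely, $\|\mathcal T_\lambda^k1_E\|\ge\mathbb L[e^{\lambda\mathfrak S_k};x_0\in E]$, and (16) gives the opposite inequality. Thus $\mathcal T_\lambda$ has spectral radius exactly $e^{\Lambda(\lambda)}$.

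The operator $\mathcal T_{\lambda_1}$ is positive. It is irreducible by (8) and $\rho>0$. For such an operator with a compact power, a non-zero spectral radius is an algebraically simple isolated eigenvalue [Sch, §V.5]. For real $\lambda$ near $\lambda_1$, the number $e^{\Lambda(\lambda)}$ lies in the spectrum of $\mathcal T_\lambda$ and depends continuously on $\lambda$. It is therefore the perturbed simple eigenvalue, which is analytic. ∎

### 6.2. Proof of (c)

Call a smooth path $q:[0,1]\to\mathbb R^N$ *admissible* if $\ddot q_i=-\partial_iV$ for $1<i<N$. These are exactly the solutions of (1) with a smooth function in place of $w$. The equation at site $i$ determines $q_{i+1}$ from $q_{i-1}$, $q_i$ and $\ddot q_i$. So admissible paths are parametrised by arbitrary smooth pairs $(q_1,q_2)$. The parametrisation is local in time and continuous in $C^\infty$.

Choose $q_1=a\sin2\pi t$ and $V_1'(q_2-q_1)=\cos2\pi t$. The resulting path $q^*$ is $1$-periodic; let $x^*$ be its initial state. By (2), $\Phi_1(1)=-\pi a=-\Phi_N(1)$. Thus $\mathfrak S_1=\pi a(\vartheta_1^{-1}-\vartheta_N^{-1})$ can be given any real value $s$.

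For $x$ near $x^*$, let $q^x$ be the path from $x$ with the same forcing. Take a smooth cutoff $\chi$, equal to $1$ near $t=0$ and to $0$ near $t=1$. The admissible path with first two coordinates $\chi q_j^x+(1-\chi)q_j^*$, $j=1,2$, joins $x$ to $x^*$. It converges to $q^*$ as $x\to x^*$.

So there is an open ball $B$ around $x^*$ such that every $x\in\bar B$ is joined to $x^*$ by an admissible path with $|\mathfrak S_1-s|<1$. The solution of (1) depends continuously on $(x,w)$, and Wiener measure has full support. Hence
$$x\mapsto\mathbb P_x(x_1\in B,\ |\mathfrak S_1-s|<1)$$
is positive and lower semicontinuous on $\bar B$. It is therefore at least some $c_0>0$ there, and
$$\mathbb P_{x^*}(|\mathfrak S_n/n-s|\le1)\ge c_0^n.$$
By Theorem 3(a), $J$ is finite somewhere in $[s-1,s+1]$. So $I$ is finite at arbitrarily large points. By convexity and symmetry it is finite everywhere.

Finally, the increments $S_n-S_{n-1}$ are stationary and ergodic by (3), and $\mathbb E_\mu e^{-(S_1-S_0)}=1$. Their mean exists in $[0,\infty]$, and equals $\mathrm{ep}$ by the ergodic theorem. If $\mathrm{ep}=0$, equality in Jensen's inequality gives $S_n=\ell(x_0)$ for all $n$. Since $\ell$ is bounded on each $K$, (5) then forces $h_K(s)=-\infty$ for $s\ne0$. This contradicts the finiteness of $I$. ∎
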